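\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\mlg}{\mathcal{G}}
\newcommand{\cop}[1]{\mathsf{c}(#1)}
\newcommand{\mcop}[1]{\mathsf{mc}(#1)}
\newcommand{\flatten}[1]{\mathsf{fl}(#1)}

\title{\textbf{Multi-Layer Cops and Robbers on Two Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Enright, Meeks, Pettersson and Sylvester that an $n$-vertex multi-layer graph can require $\Omega(n/\log n)$ cops even though it has only two cop layers, each connected and of bounded cop number. Our graphs are explicit and both cop layers are trees. The robber walks on a de Bruijn graph, choosing each step greedily, and a single inequality shows that she can do so forever. No expanders, randomness or external results are needed.
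\end{abstract}

\noindent\textbf{\textit{AMS MSC---}} 05C57, 68R10

\section{Introduction}

In the game of cops and robbers, due to Nowakowski and Winkler~\cite{NW} and to Quilliot~\cite{Quilliot}, a team of cops chases a robber along the edges of a graph. The least size of a team that can force a capture is the \emph{cop number}, first studied by Aigner and Fromme~\cite{AF}. Meyniel conjectured that this number is $\mathcal{O}(\sqrt n)$ for connected graphs on $n$ vertices (see~\cite{Frankl}), and a recent preprint of Erde~\cite{Erde} gives the bound $\mathcal{O}(n^{3/4}\log n)$.

Enright, Meeks, Pettersson and Sylvester~\cite{EMPS} introduced a version in which the edges are grouped into \emph{layers} and every cop is confined to one of them. They showed that the analogue of Meyniel's conjecture fails badly: two connected cop layers, each of bounded cop number, can force the use of $\Omega(n/\log n)$ cops~\cite[Theorem~6.2]{EMPS}.

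In this paper we reprove their theorem from first principles. Our robber writes down a binary word one letter at a time, and her position is given by its last $m$ letters. The cops move in a subdivided binary tree of prefixes. This is slow enough that a cop who wants to intercept her must commit to each letter before she has chosen it.

\subsection{Further Related Work}

The proof in~\cite{EMPS} is the only earlier one that we know. It takes a random cubic expander~\cite{KW} and divides its edges between the layers using the clustered colouring theorem of Haxell, Szab\'o and Tardos~\cite{HST}. The robber then moves between large subgraphs of logarithmic diameter, which are supplied by a theorem of Bagchi, Bhargava, Chaudhary, Eppstein and Scheideler~\cite{BBCES} on deleting vertices from expanders. We use none of these tools. We do keep one idea from~\cite{EMPS}: the layers are made connected by paths which they share, and which are long enough to delay the cops.

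The weighting in our proof is also borrowed. Miller~\cite[Proposition~2.1]{Miller} builds infinite words avoiding a list of forbidden factors by giving geometric weights to partly written factors and always appending a letter that keeps the total small; Rosenfeld and Shen~\cite{RS} recast this as a game. Bradshaw, Hosseini, Mohar and Stacho~\cite[Theorem~1.1]{BHMS} weight the cops in a graph of high girth, and their recurrence and choice of base are essentially those of our Lemma~\ref{lem:step}. A robber who halves a set of cops at each level of a binary tree appears in work of Jungeblut, Schneider and Ueckerdt~\cite{JSU}. What we add is a pair of layers on which such weights work against moving cops and give a nearly linear bound.

\subsection{Outline and Contributions}

Section~\ref{sec:defs} recalls the game. Section~\ref{sec:main} contains the whole proof of the $\Omega(n/\log n)$ bound. It gives exactly $n$ vertices and cop layers of cop number one, where~\cite{EMPS} bounds the cop numbers of the layers by $2001$. In Section~\ref{sec:layers} we observe that the same graphs also yield a second result of~\cite{EMPS}, proved there by a separate construction: the multi-layer cop number can be arbitrarily large while all layers, including the robber's, have bounded cop number. We close with open problems in Section~\ref{sec:conclusion}.

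\section{Definitions and Notation}\label{sec:defs}

\paragraph{Multi-Layer Graphs.} Following~\cite{EMPS}, we write $\mlg=(V,\{C_1,C_2\},*)$ for a vertex set $V$ with two edge sets $C_1,C_2\subseteq\binom V2$, the \emph{cop layers}, which may overlap. The symbol $*$ means that the robber moves in the \emph{flattened graph} $\flatten{\mlg}=(V,C_1\cup C_2)$.

\paragraph{The Game.} First each cop is given a layer, which he keeps throughout, and a starting vertex. The robber then picks her starting vertex, and the two sides alternate turns with perfect information, the cops going first. In a cop turn every cop stays put or crosses one edge of his layer; in a robber turn she stays put or crosses one edge of $\flatten{\mlg}$. The cops win if one of them ever shares a vertex with the robber. The \emph{multi-layer cop number} $\mcop{\mlg}$ is the least number of cops who can force a win. We write $\cop{G}$ for the usual cop number of a graph $G$, and $N[x]$ for the closed neighbourhood of a vertex $x$.

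\paragraph{Words.} A \emph{word} is a finite string over $\{0,1\}$. The length of a word $p$ is $|p|$, and $pb$ is the result of appending the letter $b$ to $p$. Both $p$ itself and the empty word $\eps$ count as prefixes and as suffixes of $p$.

\section{Lower Bound for Two Connected Layers}\label{sec:main}

Trees are connected and have cop number one, so the following result contains~\cite[Theorem~6.2]{EMPS}.

\begin{theorem}\label{thm:main}
For every integer $n\geq2$ there is an $n$-vertex multi-layer graph $\mlg=(V,\{C_1,C_2\},*)$ such that $(V,C_1)$ and $(V,C_2)$ are trees and
\[
\mcop{\mlg}>\frac{n}{80\log_2 n}.
\]
\end{theorem}

We first describe the graphs; see Figure~\ref{fig:construction}. Fix an integer $m\geq2$. Take the words of length at most $m$ as vertices, and join each word $p$ with $|p|<m$ to each of $p0$ and $p1$ by a new path with four edges. Call the resulting tree $T$. By a \emph{leaf} we always mean a leaf of $T$, that is, a word of length $m$. Put the edges of $T$ in both layers, and add two further kinds of vertex.
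\begin{itemize}
\item Every word of length $m+1$ is a vertex, called a \emph{link}. It is joined in $C_1$ to the leaf formed by its first $m$ letters, and in $C_2$ to the leaf formed by its last $m$ letters.
\item There may be any number of \emph{spare} vertices. In each layer, each of them is joined to one arbitrarily chosen vertex of $T$.
\end{itemize}
Let $\mlg_m$ be any multi-layer graph obtained in this way. Each cop layer is $T$ with pendant vertices attached, and hence is a tree. In particular, links give the cops no shortcuts, whereas the robber can use them to walk along the edges of the de Bruijn graph~\cite{deBruijn} on the leaves.

\begin{figure}[t]
\centering
\begin{tikzpicture}[word/.style={draw,rounded corners,fill=white,inner sep=3pt,font=\small}]
\node[word] (r) at (0,2) {$\eps$};
\node[word] (w0) at (-3,1.1) {$0$};
\node[word] (w1) at (3,1.1) {$1$};
\foreach \w/\x in {00/-4.5,01/-1.5,10/1.5,11/4.5}
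  {\node[word] (w\w) at (\x,0) {$\w$};}
\foreach \w/\x in {000/-5.25,001/-3.75,010/-2.25,011/-0.75,100/0.75,101/2.25,110/3.75,111/5.25}
  {\node[word] (w\w) at (\x,-2) {$\w$};}
\foreach \u/\v in {r/w0,r/w1,w0/w00,w0/w01,w1/w10,w1/w11}
  {\draw[line width=2pt] (\u) -- (\v);}
\foreach \u/\v in {00/000,00/001,01/010,01/011,10/100,10/101,11/110,11/111}
  {\draw[blue,thick] (w\u.south) -- (w\v.north);}
\foreach \u/\v in {00/000,00/100,01/001,01/101,10/010,10/110,11/011,11/111}
  {\draw[red,very thick,dashed] (w\u.south) -- (w\v.north);}
\end{tikzpicture}
\caption{The graph $\mlg_2$ without spare vertices. Each heavy black line is a path with four edges lying in both layers. The links, in the bottom row, are attached by solid blue edges in $C_1$ and by dashed red edges in $C_2$.}
\label{fig:construction}
\end{figure}

For $0\leq h\leq m$, say that a cop \emph{threatens} a word $p$ of length $m-h$ if, in his own layer, he is within distance $2h+3$ of some leaf with prefix $p$. (The term $2h$ is the time the robber will take to write the $h$ missing letters.) Let $t(p)$ be the number of cops who threaten $p$. Put $\lambda=2-2/m$, and give a word $W$ of any length the \emph{weight}
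\[
\Phi(W)=\sum_{\substack{p\text{ a suffix of }W\\ |p|\leq m}}\lambda^{|p|}\,t(p).
\]
The robber will keep the weight of her word below $\lambda^m$, which the next lemma allows her to do.

\begin{lemma}\label{lem:step}
Suppose that there are $k\leq\lambda^m/m$ cops on $\mlg_m$, and that $\Phi(W)<\lambda^m$. Let each cop make at most two moves, and let $t'$ and $\Phi'$ refer to the new positions. Then $\Phi'(Wb)<\lambda^m$ for some $b\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $p$ be a word of length $m-h$, where $1\leq h\leq m$. A cop who now threatens $pb$ is within distance $2h+1$ of a leaf with prefix $pb$. Before moving he was within distance $2h+3$ of that leaf, so he threatened $p$. He cannot now threaten both $p0$ and $p1$, since leaves with these two prefixes are at distance $8h>2(2h+1)$. Therefore
\[
t'(p0)+t'(p1)\leq t(p).
\]
The suffixes counted in $\Phi'(Wb)$ are $\eps$ and the words $pb$ for which $p$ is a suffix of $W$ with $|p|<m$. As $t'(\eps)\leq k$, it follows that
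\[
\Phi'(W0)+\Phi'(W1)\leq 2k+\lambda\,\Phi(W)<\frac2m\,\lambda^m+\Bigl(2-\frac2m\Bigr)\lambda^m=2\lambda^m.\qedhere
\]
\end{proof}

We now turn this into a strategy.

\begin{lemma}\label{lem:robber}
We have $\mcop{\mlg_m}>2^m/(4m)$.
\end{lemma}

\begin{proof}
Suppose that there are $k\leq2^m/(4m)$ cops. Since $(1-1/m)^m\geq1/4$ for $m\geq2$, we have $k\leq\lambda^m/m$.

Once the cops are placed, $\Phi(\eps)\leq k<\lambda^m$. Applying Lemma~\ref{lem:step} $m$ times, with no cop moving, gives a word $W$ of length $m$ with $\Phi(W)<\lambda^m$. The robber starts on this leaf. From then on, whenever it is her turn and she is on a leaf $w$, she appends to $W$ a letter $b$ given by Lemma~\ref{lem:step}. She spends this turn and the next moving, through the link $wb$, to the leaf formed by the last $m$ letters of the new word $W$. The cops have at most two turns between successive choices, so the lemma can always be applied.

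To see that she is never caught, consider a leaf $w$ on her route at the moment when she chooses it. Then $w$ is a suffix of $W$, so $\lambda^m t(w)\leq\Phi(W)<\lambda^m$ and $t(w)=0$. Thus every cop is at distance at least $4$ from $w$ in his own layer. Until the fourth cop turn after this moment, no cop can be on $w$, or on a link attached to $w$ in his layer. Before that turn the robber makes her visit to $w$ and also leaves the link that follows it. Every link on her route is attached in $C_1$ to the leaf before it, and in $C_2$ to the leaf after it. Hence she meets no cop of either layer, on a leaf or on a link.
\end{proof}

It remains to count vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n<40$ the stated bound is less than $1$, and we may take the same path for both layers. Otherwise let $m\geq2$ be the largest integer with $10\cdot2^m\leq n$. The tree $T$ has $4(2^{m+1}-2)+1$ vertices and there are $2^{m+1}$ links, making $10\cdot2^m-7$ vertices in all. Add spare vertices to bring the total to $n$. Since $2^m>n/20$ and $m\leq\log_2n$, Lemma~\ref{lem:robber} gives $\mcop{\mlg_m}>n/(80\log_2n)$.
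\end{proof}

\section{Bounded Cop Number in All Three Layers}\label{sec:layers}

By~\cite[Theorem~3.8]{EMPS}, there are multi-layer graphs on $\mathcal{O}(k^3)$ vertices that require $k$ cops, although their two cop layers have cop number at most $2$, their robber layer has cop number at most $3$, and all three layers are connected. A suitable choice of spare vertices gives this with smaller parameters.

\begin{theorem}\label{thm:layers}
For every integer $k\geq2$ there is a multi-layer graph $\mlg=(V,\{C_1,C_2\},*)$ on $\mathcal{O}(k\log k)$ vertices such that both cop layers are trees, $\cop{\flatten{\mlg}}\leq2$, and $\mcop{\mlg}\geq k$.
\end{theorem}

The two-cop strategy below is an instance of the fact that subdividing all edges equally raises the cop number by at most one~\cite{JKT}. We give it directly.

\begin{proof}
Let $m\geq2$ be least such that $2^m\geq4mk$, so that $2^m=\mathcal{O}(k\log k)$. Call a vertex \emph{even} if it lies in $T$ at even distance from $\eps$. Form $\mlg=\mlg_m$ with one spare vertex $y^*$ for each even vertex $y\neq\eps$, joined to $\eps$ in $C_1$ and to $y$ in $C_2$. There are $\mathcal{O}(2^m)$ vertices, and $\mcop{\mlg}\geq k$ by Lemma~\ref{lem:robber}.

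In $\flatten{\mlg}$ every edge has exactly one even end, and every vertex that is not even has degree at most two. Start two cops on $\eps$. We may assume that the robber starts outside $N[\eps]$, and hence in $N[x]$ for some even $x\neq\eps$. The first cop captures her whenever he can. Failing that, he ends his turn on $y^*$ if she is on a common neighbour of $x$ and an even vertex $y\notin\{x,\eps\}$, and on $\eps$ otherwise. This is possible while she stays in $N[x]$, as she must return to $x$ between visits to different neighbours of $x$. To leave $N[x]$ she must step from a neighbour of $x$ to its other neighbour $y$. The first cop is then on or next to $y$, and catches her. If she stays in $N[x]$, the second cop walks to $x$ and catches her on his next move.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that the $\Omega(n/\log n)$ bound of~\cite{EMPS} holds for two explicit trees, by a greedy strategy for the robber. The logarithm enters because she must guard against interception at $m$ future leaves at once, using one letter for all of them.

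Our argument says nothing about upper bounds. In particular, it does not settle~\cite[Conjecture~6.1]{EMPS}, which asserts that $o(n)$ cops suffice for any fixed number of connected cop layers when the robber moves in their union. Two spanning trees seem a natural test case: how many cops can they require?

\end{document}
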